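\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\sd}{\operatorname{sd}}

\title{\bf On the Coverage of the Model Confidence Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The model confidence set of Hansen, Lunde and Nason is designed to contain the best of $m$ forecasting models with probability at least $1-\alpha$. This holds in the limit for each fixed distribution. We show that it does not hold uniformly for either of the two standard elimination rules, at any level $\alpha$. With the max rule, the set is uniformly asymptotically valid if and only if $m\le3$, and its worst-case coverage is at most $(5/m)^{\alpha}$. A nominal $90\%$ set can cover with probability below $83\%$ when $m=20$. With the range rule, the set is valid for $m\le3$, and its worst-case coverage also tends to zero as $m$ grows. These failures occur with i.i.d.\ Gaussian losses and a unique best model. A modification based on moment selection restores uniform validity.
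\end{abstract}

\section*{1. Introduction}

A model confidence set (MCS) reports which of several forecasting models could be the best one. The tests of superior predictive ability of White (2000) and Hansen (2005) compare the models with a benchmark. Hansen, Lunde and Nason (2011), henceforth HLN, dispensed with the benchmark. They test whether all remaining models have the same expected loss, remove one model after each rejection, and stop at the first acceptance. Their two bootstrap implementations, the max rule and the range rule, are standard tools of forecast evaluation.

The difficulty is that many tests are run, each at level $\alpha$, on sets chosen by the data. Under a fixed distribution this is harmless in the limit. All inferior models leave first, and only the test on the set of best models matters. HLN prove pointwise asymptotic validity in this way. That argument does not cover differences in expected loss that are as small as their standard errors, which is the situation a confidence set is meant for. HLN address small samples through a property they call coherency, which limits the chance that a test rejects and removes a best model. Kim and Ramdas (2025, Section 5) raise concerns about the coverage guarantee of the MCS. They, Mogstad et al.\ (2024), Zhang et al.\ (2024) and Arnold et al.\ (2024) construct other confidence sets for the best model. To our knowledge, it has been neither proved nor disproved that the MCS itself is uniformly asymptotically valid.

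Our starting point is the analysis by Kim (2020) of the hybrid test of Song (2012). Kim observes that a critical value computed as if all inequalities were binding is justified by monotonicity. She shows that a test lacking this property can be made to over-reject by keeping some inequalities binding and the others slack, and she repairs the test by moment selection. The MCS also computes every critical value as if all remaining models were tied. We look for the same kind of configuration, and find that monotonicity fails in a different way for each rule. Under the max rule, the presence of an inferior model can lower the critical value. Under the range rule, the critical value forgets the eliminated models, although the survivors were selected from among them. That monotone critical values matter for stepwise testing is known from Romano and Wolf (2005) and Goeman and Solari (2010).

Our main contribution is a negative answer for both rules. For the max rule we determine exactly when uniform validity holds, namely for $m\le3$, and we give a closed-form upper bound on the worst-case coverage for every larger $m$. For the range rule we prove validity for $m\le3$ and show that the worst-case coverage tends to zero as $m\to\infty$. The counterexamples have a unique best model, the case in which the pointwise theory gives limiting coverage one. A similar gap between pointwise and uniform coverage was found by Leeb et al.\ (2018) for a different procedure in variable selection.

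These are worst-case results. Our covariance matrices are positive definite but close to singular, and the construction for the range rule needs an extremely large number of models. We do not claim that undercoverage is typical in applications.

Section 2 defines the MCS and the notion of validity. Section 3 gives an example with four models, the two theorems, and a remedy. Section 4 evaluates the bound for the max rule, and Section 5 concludes. All proofs are in the Appendix.

\section*{2. The model confidence set}

Let $\bM=\{1,\dots,m\}$ index the models. We observe loss vectors $L_1,\dots,L_n\in\mathbb R^m$ with common mean $\mu_n$ and sample mean $\bar L_n$. The set of best models is $M_n^*=\arg\min_i\mu_{n,i}$. For $M\subseteq\bM$ with $|M|\ge2$, let $\bar L_{n,M}$ be the average of $\bar L_{n,j}$ over $j\in M$. Each $i\in M$ receives a score $S_i(M)$. The \emph{max rule} and the \emph{range rule} use, respectively,
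\begin{equation}\label{eq:scores}
S_i(M)=\frac{\bar L_{n,i}-\bar L_{n,M}}{\widehat{\sd}(\bar L_{n,i}-\bar L_{n,M})}
\qquad\text{and}\qquad
S_i(M)=\max_{j\in M\setminus\{i\}}t_{ij},\quad t_{ij}=\frac{\bar L_{n,i}-\bar L_{n,j}}{\widehat{\sd}(\bar L_{n,i}-\bar L_{n,j})}.
\end{equation}
The test statistic is $\max_{i\in M}S_i(M)$, which HLN call $T_{\max,M}$ in the first case and $T_{R,M}$ in the second. The critical value $c(M)$ is the $1-\alpha$ quantile of this statistic when $\bar L_n$ is replaced by the centered bootstrap mean $\bar L_n^*-\bar L_n$.

The procedure starts from $M=\bM$. While $|M|\ge2$ and $\max_iS_i(M)>c(M)$, it removes the model with the largest score, breaking ties by index. The set that remains is the MCS, denoted by $\hat M_n$.

To study uniformity we let the distribution depend on $n$, with $m$ fixed. We call a sequence of distributions \emph{regular} if it satisfies the following assumptions.

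\begin{assumption}
$\sqrt n(\mu_{n,i}-\min_j\mu_{n,j})\to\theta_i\in[0,\infty]$ for each $i$.
\end{assumption}
\begin{assumption}
$\sqrt n(\bar L_n-\mu_n)\overset{d}{\to}N(0,\Sigma)$, where $\Sigma$ is positive definite.
\end{assumption}
\begin{assumption}
The bootstrap law of $\sqrt n(\bar L_n^*-\bar L_n)$ converges weakly in probability to $N(0,\Sigma)$. Each standard error in \eqref{eq:scores}, multiplied by $\sqrt n$, converges in probability to the corresponding standard deviation under $\Sigma$.
\end{assumption}

These assumptions grant the procedure a correct normal approximation and a consistent bootstrap. They hold for i.i.d.\ $N(\mu_n,\Sigma)$ losses with a fixed positive definite $\Sigma$ whenever Assumption 1 holds. Indeed, the standard errors and the centered bootstrap law do not depend on $\mu_n$, so their consistency follows from the case $\mu_n=0$.

\begin{definition}
The worst-case asymptotic coverage is
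\[
C(m)=\inf\ \liminf_{n\to\infty}P\{M_n^*\subseteq\hat M_n\},
\]
where the infimum is over regular sequences. We write $C_{\max}(m)$ and $C_R(m)$ for the two rules. The MCS is uniformly asymptotically valid if $C(m)\ge1-\alpha$.
\end{definition}

By the usual subsequence argument (see Andrews and Soares, 2010), $C(m)\ge1-\alpha$ gives uniform coverage over any class of distributions in which each sequence has a regular subsequence. Conversely, a regular sequence with low coverage rules out uniform coverage over every class that contains it.

The limits of regular sequences are described by the \emph{Gaussian experiment} $(\theta,\Sigma)$. There one observes $X\sim N(\theta,\Sigma)$ and runs the procedure with $X$ in place of $\bar L_n$. Standard deviations are the true ones, and $c(M)$ is the exact $1-\alpha$ quantile of the test statistic under $\theta=0$. We allow a singular $\Sigma$ here, provided that all denominators in \eqref{eq:scores} are positive.

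\section*{3. On the uniform validity of the model confidence set}

In the Gaussian experiment, the score of a best model is at most its value at $X-\theta$. Hence, for every nonrandom $M$, the probability that the test on $M$ rejects and removes a best model is at most $\alpha$. Each step, taken alone, is thus valid. The results below show that coherency in this sense does not imply coverage.

\subsection*{3.1. An Example}

Consider the max rule with four models. Let $\xi_1,\xi_2$ be independent standard normal variables, let $c=\Phi^{-1}(1-\alpha/2)$, and put
\[
X_1=\xi_1,\qquad X_2=\varepsilon^2\xi_2,\qquad X_3=-\xi_1-\varepsilon^2\xi_2,\qquad X_4=\varepsilon(2c-\xi_1).
\]
Models 1, 2 and 3 are tied for best, and model 4 is inferior. We follow model 2 as $\varepsilon\to0$.

The average of the four losses is $X_4/4$, so the first scores converge to
\[
(\,\xi_1,\ \ \xi_1-2c,\ \ -\xi_1,\ \ 2c-\xi_1\,).
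\]
The variable $\xi_2$ does not appear, because the noise of model 4 hides it. The first critical value is therefore $c$. The first test rejects with probability one, since $\xi_1$ or $2c-\xi_1$ exceeds $c$.

If $\xi_1>c$, model 1 is removed. From then on model 2 has score $\xi_1$ and the critical value is $c$, so model 2 is removed as well. If $\xi_1<c$, model 4 is removed. The scores of the three best models become $(\xi_1,\xi_2,-\xi_1)$, and the critical value \emph{rises} to the solution $c'$ of $(2\Phi(c')-1)\Phi(c')=1-\alpha$. This second test spends the whole level $\alpha$, although the first test has already made errors. If it rejects, model 2 is removed at that step or the next. So model 2 survives with limiting probability
\[
P\{-c'<\xi_1<c,\ \xi_2<c'\}=\bigl(\Phi(c')-\alpha/2\bigr)\Phi(c')<1-\alpha .
\]
The value is $0.885$ for $\alpha=0.10$ and $0.942$ for $\alpha=0.05$. A small perturbation makes the covariance matrix positive definite and model 2 the unique best model.

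\subsection*{3.2. Main Results}

The first step is to reduce the problem to the Gaussian experiment.

\begin{lemma}\label{lem:limit}
Consider a regular sequence with limit $(\theta,\Sigma)$, and let $J=\{i:\theta_i<\infty\}$. Under either rule, $\hat M_n$ converges in distribution to the MCS of the Gaussian experiment on the models in $J$.
\end{lemma}

The mechanism of the example can be repeated. Each inferior model hides all models of smaller scale, and its removal exposes one new direction in which a best model can be rejected. The $k$th direction is tested at a level of about $\alpha/k$, and these levels have a divergent sum.

\begin{theorem}\label{thm:max}
Let $\alpha\in(0,1)$. The MCS with the max rule is uniformly asymptotically valid if and only if $m\le3$. For $m\ge4$ and $N=\lfloor m/2\rfloor$,
\begin{equation}\label{eq:bound}
C_{\max}(m)\le\Bigl(1-\frac\alpha2-\frac{\alpha}{N+1}\Bigr)\Bigl(1-\frac{\alpha}{N+1}\Bigr)\prod_{j=4}^{N+1}\Bigl(1-\frac\alpha j\Bigr)\le\Bigl(\frac5m\Bigr)^{\alpha}.
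\end{equation}
\end{theorem}

Under the range rule the critical value never rises as models are removed, so this mechanism is not available. The range rule fails for another reason.

\begin{theorem}\label{thm:range}
Let $\alpha\in(0,1)$. The MCS with the range rule is uniformly asymptotically valid for $m\le3$, but
\[
\lim_{m\to\infty}C_R(m)=0 .
\]
\end{theorem}

In both theorems, the negative statements remain true when the infimum is restricted to i.i.d.\ Gaussian losses with a fixed positive definite covariance matrix and a unique best model. So it does not help to ask only that the MCS contain at least one best model.

The construction for Theorem \ref{thm:range} has a best model and $K$ inferior challengers. The luckiest challenger has a large $t$-statistic against the best model. A critical value that accounts for all $K$ challengers would exceed this statistic. However, each challenger has a close rival that eliminates it unless it has been lucky. About $K^{0.64}$ challengers survive their rivals, and the luckiest is among them. The procedure then computes a critical value as if the survivors had been fixed in advance. That value is too small, and the best model is removed with probability tending to one.

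\subsection*{3.3. Restoring uniform validity with moment selection}

The second construction suggests keeping eliminated models as comparators in both the statistic and the critical value. Models that are very clearly inferior can still be dropped. The following procedure is a direct combination of the stepdown method of Romano and Wolf (2005), which Mogstad et al.\ (2024) apply to rankings, and the moment selection of Andrews and Soares (2010). We claim no novelty for these ingredients.

Choose $\kappa_n\to\infty$ with $\kappa_n/\sqrt n\to0$, and let
\[
\hat J_n=\{j\in\bM: t_{jl}\le\kappa_n\text{ for all }l\ne j\}.
\]
For sets $M\subseteq J$, let $\tilde c_n(M,J)$ be the centered bootstrap $1-\alpha$ quantile of $\max\{t_{ij}:i\in M,\ j\in J,\ j\neq i\}$. The same bootstrap draws are used for all sets.

\begin{definition}
Start from $M=\hat J_n$, and give $i\in M$ the score $\max_{j\in\hat J_n\setminus\{i\}}t_{ij}$. While $|M|\ge2$ and the largest score exceeds $\tilde c_n(M,\hat J_n)$, remove the model with that score. The modified MCS $\tilde M_n$ is the set that remains.
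\end{definition}

\begin{proposition}\label{prop:fix}
For every $m$ and every regular sequence, $\liminf_nP\{M_n^*\subseteq\tilde M_n\}\ge1-\alpha$. Under a fixed distribution satisfying Assumptions 2 and 3, $P\{\tilde M_n=M^*\}$ tends to $1-\alpha$ if $|M^*|\ge2$, and to $1$ if $|M^*|=1$.
\end{proposition}

The modified set thus recovers $M^*$ with the same limiting probability as the original MCS under a fixed distribution.

\section*{4. The size of the distortion}

Table 1 evaluates the middle expression in \eqref{eq:bound}. The entries come from this formula and not from simulation. With twenty models, the probability of losing the best model can be more than $1.7$ times the nominal one at $\alpha=0.05$ and at $\alpha=0.10$. With a hundred models, a nominal $75\%$ set can miss the best model more often than it contains it.

\begin{table}[h]
\centering
\caption{Upper bounds on $C_{\max}(m)$, rounded up.}
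\medskip
\begin{tabular}{cccccc}
\toprule
$1-\alpha$ & $m=4$ & $m=10$ & $m=20$ & $m=50$ & $m=100$\\
\midrule
0.95 & 0.943 & 0.930 & 0.911 & 0.878 & 0.851\\
0.90 & 0.887 & 0.863 & 0.828 & 0.770 & 0.723\\
0.75 & 0.726 & 0.682 & 0.616 & 0.514 & 0.439\\
\bottomrule
\end{tabular}
\end{table}

We give no such table for the range rule, because our proof yields a useful bound only for values of $m$ far beyond those met in practice.

\section*{5. Conclusion}

The coverage guarantee of the model confidence set is not uniform. Under the max rule it fails exactly when there are four or more models. Under both rules the probability of retaining a unique best model can be made arbitrarily small, so no smaller nominal level gives a guarantee that holds for all $m$. Keeping eliminated models as comparators, after a moment selection step, removes the problem.

We have not determined the smallest $m$ at which the range rule fails, nor the exact rates at which $C_{\max}(m)$ and $C_R(m)$ tend to zero.

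\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Andrews, D. W. K. and Soares, G. (2010). Inference for parameters defined by moment inequalities using generalized moment selection. \emph{Econometrica} 78, 119--157.

Arnold, S., Gavrilopoulos, G., Schulz, B. and Ziegel, J. (2024). Sequential model confidence sets. arXiv:2404.18678.

Finner, H. (1999). Stepwise multiple test procedures and control of directional errors. \emph{Annals of Statistics} 27, 274--289.

Goeman, J. J. and Solari, A. (2010). The sequential rejection principle of familywise error control. \emph{Annals of Statistics} 38, 3782--3810.

Hansen, P. R. (2005). A test for superior predictive ability. \emph{Journal of Business \& Economic Statistics} 23, 365--380.

Hansen, P. R., Lunde, A. and Nason, J. M. (2011). The model confidence set. \emph{Econometrica} 79, 453--497.

Kim, D. (2020). On the size control of the hybrid test for predictive ability. arXiv preprint.

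Kim, I. and Ramdas, A. (2025). Locally minimax optimal confidence sets for the best model. arXiv:2503.21639.

Leeb, H., P\"otscher, B. M. and Kivaranovic, D. (2018). Discussion on ``Model confidence bounds for variable selection''. arXiv:1812.07955.

Mogstad, M., Romano, J. P., Shaikh, A. M. and Wilhelm, D. (2024). Inference for ranks with applications to mobility across neighbourhoods and academic achievement across countries. \emph{Review of Economic Studies} 91, 476--518.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum} 34, 335--343.

Romano, J. P. and Wolf, M. (2005). Exact and approximate stepdown methods for multiple hypothesis testing. \emph{Journal of the American Statistical Association} 100, 94--108.

Shaffer, J. P. (1980). Control of directional errors with stagewise multiple test procedures. \emph{Annals of Statistics} 8, 1342--1347.

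Song, K. (2012). Testing predictive ability and power robustification. \emph{Journal of Business \& Economic Statistics} 30, 288--296.

White, H. (2000). A reality check for data snooping. \emph{Econometrica} 68, 1097--1126.

Zhang, T., Lee, H. and Lei, J. (2024). Winners with confidence: discrete argmin inference with an application to model selection. arXiv:2408.02060.

\endgroup

\section*{Appendix: Auxiliary lemmas and proofs}

We use the theorem of Pr\'ekopa (1973) that every marginal of a log-concave function is log-concave.

Call the collection of all scores $S_i(M)$ and critical values $c(M)$ a \emph{table}. A \emph{run} of a table is a sequence of sets, starting at $\bM$, with two properties.
\begin{itemize}
\item Each set $M$ but the last satisfies $\max_iS_i(M)\ge c(M)$, and the next set is obtained from it by deleting a maximizer of $S_i(M)$.
\item The last set is a singleton or satisfies $\max_iS_i(M)\le c(M)$.
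\end{itemize}
The MCS is the last set of a run, and further runs exist only when there are ties. The tables for which a given sequence is a run form a closed set, and there are finitely many sequences. Therefore
\[
E_i=\{\text{tables with no run whose last set contains }i\}
\]
is open. For the same reason, the MCS is constant near any table that has a unique run.

\subsection*{A.1. Auxiliary Lemmas}

\begin{lemma}\label{lem:quant}
Let $Y$ be the maximum of finitely many jointly Gaussian standard normal variables. If $Y_r\overset d\to Y$, then the $1-\alpha$ quantile of $Y_r$ converges to that of $Y$.
\end{lemma}

\begin{proof}
The distribution function $F$ of $Y$ is continuous, since none of the variables has an atom. It is log-concave by Pr\'ekopa's theorem. If $F$ were constant and positive on an interval, it would be constant from there on. This is impossible, because $F<1$ everywhere and $F(x)\to1$. So $F$ is strictly increasing where it is positive, and the quantiles converge.
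\end{proof}

\begin{lemma}\label{lem:perturb}
Suppose that model $i$ is among the best models in each of a sequence of Gaussian experiments, and that their tables converge in distribution to $\mathcal T$. For every $\eta>0$ there is a Gaussian experiment with positive definite covariance matrix in which $i$ is the unique best model and belongs to the MCS with probability at most $P\{\mathcal T\notin E_i\}+\eta$.
\end{lemma}

\begin{proof}
Since $E_i$ is open, the portmanteau theorem gives an experiment in the sequence whose table lies outside $E_i$ with probability at most $P\{\mathcal T\notin E_i\}+\eta/2$. Add $s>0$ to every mean except the $i$th, and add $sI$ to the covariance matrix. As $s\downarrow0$ the table converges in distribution to the unperturbed one, by Lemma \ref{lem:quant}. Apply the portmanteau theorem again.
\end{proof}

\begin{lemma}\label{lem:range}
Consider the range rule in a Gaussian experiment. Let a run end in a set $M$ that contains $i$, and suppose $t_{ij}\ge\tau>0$ for some $j\in\bM$. Then $|M|\ge2$ and $\tau\le c(M)$. Moreover, $c(M)\le c(M')$ whenever $M\subseteq M'$.
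\end{lemma}

\begin{proof}
The numbers $d_{ij}=\sd(X_i-X_j)$ satisfy the triangle inequality. We show that every set in the run contains some $j\ne i$ with $t_{ij}\ge\tau$. Suppose such a $j$ is deleted. Its score is then at least that of $i$, so $t_{jl}\ge\tau$ for some $l\ne j$ in the current set. Hence
\[
X_i-X_l\ge\tau(d_{ij}+d_{jl})>0 .
\]
Thus $l\ne i$ and $t_{il}\ge\tau$, and $l$ can replace $j$. In the last set this gives $|M|\ge2$ and $\tau\le S_i(M)\le c(M)$. The last claim holds because the test statistic is a maximum over the pairs in $M$.
\end{proof}

\subsection*{A.2. Proof of Lemma \ref{lem:limit}}

By Assumption 3 and Lemma \ref{lem:quant}, all critical values converge in probability to their Gaussian counterparts.

Let $M$ strictly contain $J$. Under the range rule, the scores of the models in $J$ are bounded above in probability, and the other scores tend to $+\infty$. Under the max rule, the scores of the models in $J$ tend to $-\infty$. The numerators sum to zero, so the largest score tends to $+\infty$. In both cases the test rejects and removes a model outside $J$, with probability tending to one. So the procedure reaches $J$.

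The table on the subsets of $J$ converges in distribution to the table of the Gaussian experiment. Since $\Sigma$ is positive definite, the limit almost surely has no ties between scores in the same set, or between a score and a critical value. It therefore has a unique run, and the continuous mapping theorem applies. \qed

\subsection*{A.3. Validity of both rules for $m\le3$}

For large $n$, $M_n^*\subseteq\{i:\theta_i=0\}$. By Lemma \ref{lem:limit}, it suffices to prove coverage in Gaussian experiments with positive definite $\Sigma$ and at most three models. Put $z=\Phi^{-1}(1-\alpha/2)$. One model is trivial. With two models, a best model is removed only if its $t$-statistic exceeds $z$, and the claim follows. Now take three models, and write $c=c(\bM)$.

\paragraph{Step 1: $c\ge z$.}
For the range rule this follows from Lemma \ref{lem:range}. For the max rule, use coordinates in which the two-dimensional vector of contrasts is standard normal under $\theta=0$. The acceptance region is a triangle circumscribed about the disc of radius $c$ centered at the origin. Cut it along the rays to its vertices and to its points of tangency. This gives six right triangles, with angles $\beta_1,\dots,\beta_6\in(0,\pi/2)$ at the origin that sum to $2\pi$. Their Gaussian measures are $G(\beta_k)$, where
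\[
G(\beta)=\frac1{2\pi}\int_0^\beta\Bigl(1-e^{-c^2/(2\cos^2\psi)}\Bigr)\,d\psi .
\]
The integrand is increasing, so $G(\beta)\le(2\beta/\pi)G(\pi/2)$. Hence $1-\alpha\le4G(\pi/2)=2\Phi(c)-1$.

\paragraph{Step 2: at least two best models.}
If all three means are equal, the first test accepts with probability $1-\alpha$. Suppose then that $\theta_1=\theta_2<\theta_3$. We use a single-crossing argument of the kind that Shaffer (1980) and Finner (1999) apply to directional errors.

Let $x=(X_1-X_2)/\sd(X_1-X_2)$. Write $X_3-X_1=bx+sy$, where $s>0$ and $y$ has unit variance and is independent of $x$. Then $x\sim N(0,1)$ and $y\sim N(a,1)$ with $a>0$. Every standardized contrast equals $ux+vy$ with $u^2+v^2=1$, where $v$ has the sign of the weight on $X_3$. The scores of models 1 and 2 involve only contrasts with $v\le0$. So if $y\ge0$ and $|x|\le z$, these scores are at most $z\le c$, and the test on $\{1,2\}$ would accept. Both best models are then retained.

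They are also retained if $(x,y)$ lies in the acceptance region $\Delta$ of the first test. Let $g(y)=\int1_\Delta(x,y)\varphi(x)\,dx$, where $\varphi$ is the standard normal density. The conditional coverage given $y$ is at least $1-\alpha+D(y)$, where
\[
D(y)=\begin{cases}g(y)-(1-\alpha),&y<0,\\ \max\{g(y)-(1-\alpha),0\},&y\ge0.\end{cases}
\]
Since $\int g\varphi=1-\alpha$, we have $\int D\varphi\ge0$. The set $\Delta$ is convex and contains the disc of radius $c\geq z$. So $g$ is log-concave and $g(0)\ge1-\alpha$. It follows that either $D\ge0$ everywhere, or there is $y_0\le0$ with $D\le0$ below $y_0$ and $D\ge0$ above $y_0$. In the second case,
\[
\int D(y)\varphi(y-a)\,dy=\int D(y)e^{ay-a^2/2}\varphi(y)\,dy\ge e^{ay_0-a^2/2}\int D\varphi\ge0 .
\]
In both cases the coverage is at least $1-\alpha$.

\paragraph{Step 3: a unique best model.}
Let model 1 be the best, and let $H$ be the set of values of $X$ for which it is retained. Multiplying $X$ by a number in $(0,1]$ preserves the order of elimination and cannot delay stopping. So $H$ is closed under this operation. It also contains every $X$ with $X_1<\min(X_2,X_3)$, since model 1 then has a negative score in every set.

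Write $X=V(1)$, where $V$ is a Brownian motion started at $\theta$ with covariance $\Sigma$ per unit time. Let $\tau$ be the first time at which $V_1=\min(V_2,V_3)$. If $\tau>1$, then $X\in H$, and $\tau=1$ has probability zero. On $\{\tau<1\}$, conditionally on the path up to $\tau$,
\[
X/\sqrt{1-\tau}\sim N\bigl(V(\tau)/\sqrt{1-\tau},\,\Sigma\bigr).
\]
In this experiment model 1 is tied for best. By Step 2, $X/\sqrt{1-\tau}\in H$ with conditional probability at least $1-\alpha$, and in that event $X\in H$. \qed

\subsection*{A.4. Proof of Theorem \ref{thm:max}}

In view of Section A.3, let $m\ge4$. We use $2N$ models. If $m$ is odd, we add an independent model with $\theta_i=\infty$, which changes nothing by Lemma \ref{lem:limit}.

\paragraph{Step 1: the experiment.}
Let $\xi_1,\dots,\xi_N$ be independent standard normal variables. For $l<N$, let $c_l$ be the $1-\alpha$ quantile of $\max(-\xi_1,\xi_1,\dots,\xi_l,-\xi_l)$. Let $c_N$ be the $1-\alpha$ quantile of $\max(-\xi_1,\xi_1,\dots,\xi_N)$. Then $c_1=\Phi^{-1}(1-\alpha/2)>0$, and $c_l>c_1$ for $l\geq2$. The models are $A_0,\dots,A_N$ and $B_1,\dots,B_{N-1}$, with
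\[
X_{A_k}=\varepsilon^{2k}\xi_k\quad(1\le k\le N),\qquad
X_{A_0}=-\sum_{k=1}^N\varepsilon^{2k}\xi_k,\qquad
X_{B_k}=\varepsilon^{2k+1}(2c_k-\xi_k).
\]
The best models are $A_0,\dots,A_N$. We follow $A_N$.

\paragraph{Step 2: the limiting table.}
Let $w\ne0$ be a vector of weights that sum to zero. Then
\begin{equation}\label{eq:contrast}
w'X=\sum_{k=1}^N(w_{A_k}-w_{A_0})\,\varepsilon^{2k}\xi_k+\sum_{k=1}^{N-1}w_{B_k}\,\varepsilon^{2k+1}(2c_k-\xi_k).
\end{equation}
The coefficients cannot all vanish, and the powers of $\varepsilon$ are distinct. So $\sd(w'X)>0$ for small $\varepsilon$. As $\varepsilon\to0$, the ratio $w'X/\sd(w'X)$ converges to the variable at the lowest power with a nonzero coefficient, multiplied by the sign of that coefficient. The centered ratio has the same limit with the constants $2c_k$ deleted. By Lemma \ref{lem:quant}, the whole table converges almost surely to a table $\mathcal T$.

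From now on we work with $\mathcal T$. We discard the null event on which two different quantities among $\pm\xi_k$, $\pm(2c_k-\xi_k)$ and $c_k$, not both constant, coincide.

\paragraph{Step 3: the run until a best model is removed.}
Put $M_l=\{A_0,\dots,A_N\}\cup\{B_k:k\ge l\}$ for $1\le l\le N$, so that $M_1=\bM$. By \eqref{eq:contrast}, the scores in $M_l$ are as follows.
\begin{itemize}
\item $A_0$ has score $-\xi_1$, and $A_k$ has score $\xi_k$ for $1\le k\le l$.
\item If $l<N$, then $B_l$ has score $2c_l-\xi_l$, and every other model has score $\xi_l-2c_l$.
\end{itemize}
Hence $c(M_l)=c_l$.

For $l<N$ we have $\max(\xi_l,2c_l-\xi_l)>c_l$, so no run stops at $M_l$. Since $\xi_l-2c_l<\xi_l$, the model removed is $B_l$ or some $A_k$ with $k\le l$. It can be $B_l$ only if $\xi_l<c_l$, and the run then moves to $M_{l+1}$. Consequently, every run removes some $A_k$ unless the event
\[
\Omega=\{\xi_l<c_l\text{ for all }l<N\}\cap\{\max(-\xi_1,\xi_1,\dots,\xi_N)<c_N\}
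\]
occurs.

\paragraph{Step 4: once some $A_k$ is removed, so is $A_N$.}
Let the first such removal be that of $A_k$ from $M_l$, where $k\le l$ and $k<N$. Its score $\tau$ is the largest in $M_l$ and exceeds $c_l$. Put $\mathcal P=\{A_0,\dots,A_{k-1}\}$ if $k\ge1$, and $\mathcal P=\{A_1\}$ if $k=0$. Consider any set $M$ with
\[
\mathcal P\cup\{A_N\}\subseteq M\subseteq M_l\setminus\{A_k\}.
\]
By \eqref{eq:contrast}, the models in $\mathcal P$ have the same scores in $M$ as in $M_l$, and these are less than $\tau$.

Now take $i\in M\setminus\mathcal P$. If $k\ge1$, the first nonzero coefficient in the contrast for $i$ is $w_{A_k}-w_{A_0}=1/|M|$, so the score of $i$ is $\xi_k=\tau$. If $k=0$, it is $w_{A_1}-w_{A_0}=-1/|M|$, so the score is $-\xi_1=\tau$. The critical value $c(M)$ is the $1-\alpha$ quantile of $\max(-\xi_1,\xi_1,\dots,\xi_{\max(k,1)})$, which is at most $c_l<\tau$.

So a run cannot stop at $M$, and it removes a model outside $\mathcal P$. The next set has the same form unless that model is $A_N$. Hence $A_N$ is eventually removed. We have shown that $P\{\mathcal T\notin E_{A_N}\}\le P(\Omega)$.

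\paragraph{Step 5: the probability of $\Omega$.}
The second event in the definition of $\Omega$ has probability $1-\alpha$. With positive probability it occurs together with $c_1<\xi_1<c_N$. Thus $P(\Omega)<1-\alpha$. By independence, we also have
\[
P(\Omega)\le P\{-c_N<\xi_1<c_1\}\,\Phi(c_N)\prod_{l=2}^{N-1}\Phi(c_l).
\]
The union bound gives $1-\Phi(c_N)\ge\alpha/(N+1)$, and $1-\Phi(c_l)\ge\alpha/(l+2)$ for $2\le l<N$. So $P(\Omega)$ is at most the middle expression in \eqref{eq:bound}. That expression is at most
\[
\exp\Bigl\{-\alpha\Bigl(\frac12+\log\frac{N+2}4\Bigr)\Bigr\}=\Bigl(\frac{4e^{-1/2}}{N+2}\Bigr)^\alpha\le\Bigl(\frac5m\Bigr)^\alpha .
\]

For any $\eta>0$, Lemma \ref{lem:perturb} now gives an experiment $(\theta,\Sigma)$ with positive definite $\Sigma$ and a unique best model that is retained with probability at most $P(\Omega)+\eta$. Take i.i.d.\ $N(\theta/\sqrt n,\Sigma)$ losses. Lemma \ref{lem:limit} gives $C_{\max}(m)\le P(\Omega)+\eta$, and $\eta$ is arbitrary. \qed

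\subsection*{A.5. Proof of Theorem \ref{thm:range}}

The case $m\le3$ is in Section A.3. Let $K=\lfloor(m-1)/2\rfloor$. We use $2K+1$ models and, if $m$ is even, one more with $\theta_i=\infty$.

\paragraph{Step 1: the experiment.}
Let $\xi,W_1,\dots,W_K$ be independent standard normal variables, and put
\[
\lambda=\tfrac1{10}\sqrt{2\log K},\qquad U_k=\xi+\tfrac1{10}W_k,\qquad V_k=\xi-\tfrac1{10}W_k .
\]
Both $U_k$ and $V_k$ have standard deviation $\sigma=\sqrt{1.01}<1.005$. The models are $0$, the challengers $B_1,\dots,B_K$, and their rivals $R_1,\dots,R_K$, with
\[
X_0=0,\qquad X_{B_k}=\varepsilon^k(1.6\lambda-9U_k),\qquad X_{R_k}=-\varepsilon^k(9U_k+V_k)=-10\varepsilon^k(\xi+0.08W_k).
\]
All pairwise differences have positive variance, and model $0$ is among the best. For every $\varepsilon>0$,
\begin{equation}\label{eq:two}
t_{B_kR_k}=\frac{1.6\lambda+V_k}{\sigma},\qquad t_{0B_k}=\frac{U_k-\frac8{45}\lambda}{\sigma}.
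\end{equation}

\paragraph{Step 2: the critical values.}
For $I\subseteq\{1,\dots,K\}$, let $M(I)$ consist of model $0$, all the rivals, and the challengers $B_k$ with $k\in I$. Consider the centered standardized differences of pairs in $M(I)$. Up to sign, the pairs $(0,B_k)$, $(B_k,R_k)$ and $(0,R_k)$ give $U_k$, $V_k$ and $\xi+0.08W_k$, each divided by a number greater than one. Any other pair consists of models with indices $k<k'$. As $\varepsilon\to0$, its standardized difference converges, up to sign, to that between model $0$ and the model with index $k$. So the centered test statistic for $M(I)$ converges almost surely to a variable that is at most
\[
|\xi|+\max\Bigl\{0.08\max_{k\le K}|W_k|,\ 0.1\max_{k\in I}|W_k|\Bigr\}.
\]

For $x\ge1$ put $\omega(x)=\sqrt{2\log(4x/\alpha)}$. Among at most $x$ standard normal variables, the largest absolute value exceeds $\omega(x)$ with probability at most $\alpha/4$. If $|I|\le x$, the limiting critical value is therefore at most
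\[
\omega(1)+\max\{0.08\,\omega(K),\ 0.1\,\omega(x)\}.
\]
For fixed $\gamma>0$, we have $\omega(K^\gamma)/(10\lambda)\to\sqrt\gamma$ as $K\to\infty$. Note that $0.6561=0.81^2$. For each $K$ there are finitely many sets $I$. Hence, by Lemma \ref{lem:quant}, for every large $K$ we can fix $\varepsilon>0$ so that
\begin{equation}\label{eq:cv}
c(\bM)\le1.001\lambda,\qquad\text{and}\qquad c(M(I))\le0.811\lambda\quad\text{whenever }|I|\le K^{0.6561}.
\end{equation}

\paragraph{Step 3: an event of high probability.}
Let $\hat I=\{k:W_k\ge5.9\lambda\}$, and let $\Omega_K$ be the event that
\[
|\xi|\le0.001\lambda,\qquad\max_{k\le K}W_k\ge9.99\lambda,\qquad|\hat I|\le K^{0.6561}.
\]
The first two conditions hold with probability tending to one, because $\lambda\to\infty$ and $\max_kW_k/(10\lambda)\to1$ in probability. The Gaussian tail bound gives $E|\hat I|\le K^{1-0.59^2}=K^{0.6519}$. By Markov's inequality the third condition also holds with probability tending to one. Thus $P(\Omega_K)\to1$.

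\paragraph{Step 4: on $\Omega_K$, every run removes model $0$.}
Let $M$ be the last set of a run, and suppose that $0\in M$. For $k\notin\hat I$, \eqref{eq:two} and \eqref{eq:cv} give
\[
t_{B_kR_k}>\frac{1.6-0.001-0.59}{1.005}\,\lambda>1.003\lambda>c(\bM).
\]
By Lemma \ref{lem:range}, $B_k\notin M$ for all such $k$. So $M\subseteq M(\hat I)$. For the index $k$ that maximizes $W_k$, \eqref{eq:two} gives
\[
t_{0B_k}\ge\frac{0.999-0.001-8/45}{1.005}\,\lambda>0.816\lambda .
\]
Lemma \ref{lem:range} and \eqref{eq:cv} now give
\[
0.816\lambda\le c(M)\le c(M(\hat I))\le0.811\lambda,
\]
which is a contradiction.

Hence the table lies in $E_0$ on $\Omega_K$. Apply Lemma \ref{lem:perturb} to the constant sequence, and then Lemma \ref{lem:limit} to i.i.d.\ Gaussian losses, as in Section A.4. This gives $C_R(m)\le1-P(\Omega_K)$, which tends to zero. \qed

\subsection*{A.6. Proof of Proposition \ref{prop:fix}}

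It suffices to consider subsequences along which $M_n^*$ equals a fixed set $M^*$. Let $J=\{j:\theta_j<\infty\}$, so that $M^*\subseteq J$. For $j\in J$, every $t_{jl}$ is bounded above in probability. Hence $J\subseteq\hat J_n$ with probability tending to one. For $i\in M^*$ and $j\notin J$, we have $t_{ij}\to-\infty$ in probability.

If $|J|=1$, the best model has the smallest sample loss with probability tending to one. It then never has the largest score and is retained.

Let $|J|\ge2$. When a best model $i$ is first removed, the current set $M$ contains $M^*$. So for some $j$,
\[
t_{ij}>\tilde c_n(M,\hat J_n)\ge\tilde c_n(M^*,J).
\]
The right side converges in probability, so the event that this holds for some $j\notin J$ has probability tending to zero. For $j\in J$, $t_{ij}$ is at most its centered version, because $i$ is a best model. By Assumptions 2 and 3 and Lemma \ref{lem:quant}, the maximum of these centered statistics over $i\in M^*$ and $j\in J\setminus\{i\}$ exceeds $\tilde c_n(M^*,J)$ with probability tending to $\alpha$. This proves the first claim.

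Under a fixed distribution, the statistic of an inferior model against a best model grows at rate $\sqrt n$, so $\hat J_n=M^*$ with probability tending to one. If $|M^*|=1$, this finishes the proof. Otherwise the first test is the range test on $M^*$, which accepts with probability tending to $1-\alpha$. \qed

\end{document}
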